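# Ballistic Electron Pairs in an Insulating Quasiperiodic Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the on-site Hubbard interaction can delocalize two electrons in the insulating regime of Harper's equation. There is an explicit $\lambda_*>2.45$ such that, for every potential strength $2\le\lambda<\lambda_*$ and every sufficiently small irrational frequency, an open interval of repulsions $U$ produces absolutely continuous spectrum for every phase. The corresponding states are exponentially bound pairs in a gap of the non-interacting spectrum. Two electrons released at a minimum of the potential spread ballistically in time average. The mechanism is a cancellation between the quasiperiodic modulations of the one-particle energy and of the interaction energy, and we determine the exponential order of the required $U$.

## I. Introduction

Harper's equation with potential $\lambda\cos2\pi(\alpha n+\theta)$ has a metal–insulator transition at $\lambda=2$ [1]. For $\lambda>2$, Diophantine $\alpha$ and almost every $\theta$, all eigenstates are exponentially localized and the mean square displacement stays bounded [2]. We ask whether a contact interaction between two electrons can destroy this insulator.

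Shepelyansky and Barelli *et al.* [3] found the opposite effect, namely localized pairs in the metal. Evangelou and Katsanos [4] obtained numerically extended pairing states for $\lambda<2$ and multifractal ones at $\lambda=2$. For $\lambda>2$ they found only localized pairs, with a weak enhancement of propagation. Finite-size scaling indicated that the transition does not move [5]. Later Flach, Ivanchenko and Khomeriki [6] observed delocalized pairs for $\lambda>2$ at particular values of $U$. Frahm and Shepelyansky [7] followed these states up to 10946 sites and pointed to their spectral nature as a mathematical problem, while Ref. [8] reported that they are multifractal.

Finite chains cannot distinguish an extended state from one with a very large localization length. The closest rigorous work, by Bourgain and Kachkovskiy [9], proves localization of two interacting particles at large coupling, apart from certain energy windows when the potential has the symmetries of the cosine. To our knowledge, delocalization by the Hubbard interaction has not been proved for any $\lambda>2$. We prove it here for small $\alpha$.

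For small $\alpha$ the potential is a sequence of wide wells whose centres are shifted quasiperiodically relative to the lattice. An electron has lower energy in a well centred on a site, but two electrons also repel each other more strongly there. At a suitable $U$ the first harmonics of these two modulations cancel. For $\lambda<\lambda_*$ the remaining modulation is much weaker than the hopping of the pair.

In section II we define the model and state the result. Section III gives the one-particle estimates, following the semiclassical picture of Wilkinson and of Helffer and Sjöstrand [10]. In section IV we derive the equation for the pair and obtain extended states with the help of a theorem of Avila, Fayad and Krikorian [11]. Section V treats the dynamics, and section VI discusses the scope of the result.

## II. The Harper–Hubbard Model

The singlet states are the symmetric functions in $\ell^2(\mathbb Z^2)$, and the Hamiltonian is

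$$
\begin{aligned}
(H\psi)(n_1,n_2)={}&\sum_\pm\big[\psi(n_1\pm1,n_2)+\psi(n_1,n_2\pm1)\big]\\
&+\big[\lambda\cos2\pi(\alpha n_1+\theta)+\lambda\cos2\pi(\alpha n_2+\theta)+U\delta_{n_1n_2}\big]\psi(n_1,n_2).
\end{aligned}\tag{1}
$$

For two electrons placed on site $n$ at time $\tau=0$, let $\langle\Delta x^2(\tau)\rangle$ be the expectation of $\frac12[(n_1-n)^2+(n_2-n)^2]$. Define

$$
B(\lambda)=8\int_0^{\pi/4}\!d\varphi\int_{\sin\varphi}^{\cos\varphi}\frac{dy}{\sqrt{\lambda/2+y^2}} .\tag{2}
$$

This function is positive and decreasing, so $B(\lambda)=4\pi\ln(\lambda/2)$ has a unique root $\lambda_*>2$. The integration region has area $\sqrt2-1$, and the mean of $y^2$ over it is $(5\sqrt2-4)/[18(\sqrt2-1)]<0.42$. Jensen's inequality gives $B(2.45)>2.58>4\pi\ln1.225$, so $\lambda_*>2.45$.

**Theorem.** *Let $2\le\lambda<\lambda_*$. There is $\alpha_0(\lambda)>0$ such that for every irrational $\alpha\in(0,\alpha_0)$ there is a nonempty open interval of interaction strengths, of size*

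$$
U=\exp\Big[-\frac{B(\lambda)+o(1)}{2\pi\alpha}\Big]\qquad(\alpha\to0),
$$

*with the following property. For each such $U$ there is a closed interval $I$, in a gap of the non-interacting two-particle spectrum, such that for every $\theta$:*

*(i) $H$ has nonempty absolutely continuous spectrum in $I$ in the singlet subspace.*

*(ii) All states with energies in $I$ are bound pairs: $\|1_{|n_1-n_2|\ge r}\,1_I(H)\|\le Ce^{-cr}$.*

*(iii) If both electrons start on the site nearest to a minimum of $x\mapsto\cos2\pi(\alpha x+\theta)$, then for all large $T$*

$$
\frac1T\int_0^T\langle\Delta x^2(\tau)\rangle\,d\tau\ge cT^2 .
$$

*The constants $c,C>0$ may depend on the parameters of $H$.*

Put $\hbar=2\pi\alpha$, $L=1/\alpha$, $b=\lambda/2$ and $s=-(\theta+\frac12)/\alpha$. After conjugation by $(-1)^{n_1+n_2}$ and addition of a constant, $H=H_0+UD$. Here $D$ projects onto $n_1=n_2$, $H_0=h\otimes1+1\otimes h$, and

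$$
(hu)(n)=2u(n)-u(n+1)-u(n-1)+V(x_n)u(n),
$$

with $V(x)=b(2-2\cos x)$ and $x_n=\hbar(n-s)$. Well number $j$ is centred at $n=s+jL$. Tunnelling is measured by

$$
\gamma(x)=2\operatorname{arsinh}\big(\sqrt b\,|\sin(x/2)|\big),\qquad d(x)=\int_0^x\gamma,\qquad S=d(2\pi),
$$

so that $2\cosh\gamma-2=V$. A tilde denotes the dual quantity, with $b$ replaced by $1/b$. Set $R=4\tilde d(\pi/2)$. Then

$$
S-\tilde S=2\pi\ln b,\qquad \tilde S-R=B(\lambda)>0.\tag{3}
$$

The first identity follows from $2\pi S=\iint_{[0,2\pi]^2}\ln[2-2\cos\xi+V(x)]\,d\xi\,dx$. The second is (2) after a change of variables.

We write $X\lesssim Y$, or $X=O^*(Y)$, if $|X|\le e^{o(1/\hbar)}Y$ as $\hbar\to0$, uniformly in the sites, phases and energies involved. For positive quantities, $X\approx Y$ means $X\lesssim Y\lesssim X$. A bound containing $\kappa$ holds for every fixed $\kappa\in(0,1)$. In sections III and IV the constants $c,C>0$ do not depend on $\hbar$. The pairing $(u,u')=\sum_n u(n)u'(n)$ is bilinear.

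## III. Method of Calculation

In this section $b>0$ is arbitrary, so all results also hold for the dual chain.

### A. The lowest band

Let $\omega=\sqrt b\,\hbar$, and let $g\propto e^{-\sqrt b\,x^2/2\hbar}$ be the positive normalized Gaussian. Let $G$ be the matrix with columns $g_j(n)=\sqrt\hbar\,g(x_n-2\pi j)$. Then

$$
G^*G=1+o(1),\qquad\|(h-\omega)G\|=o(\hbar),\qquad h\ge3\omega-2\omega GG^*-o(\hbar).\tag{4}
$$

The first two relations follow from Poisson summation and Taylor expansion.

For the third, use a quadratic partition of unity that cuts at distance of order $\hbar^{2/5}$ from $2\pi\mathbb Z$. The localization error is $O(\hbar^{6/5})$. Outside the wells $V\ge c\hbar^{4/5}$, and inside them $V$ is quadratic up to $O(\hbar^{8/5})$. The chain with a quadratic potential is Fourier equivalent to $-b\hbar^2\partial_\xi^2+2-2\cos\xi$ on a circle with a twisted boundary condition. By the harmonic approximation [12] and Dirichlet–Neumann bracketing, its two lowest eigenvalues are $\omega+o(\hbar)$ and $3\omega+o(\hbar)$, uniformly in the twist. The Gaussian is an approximate ground state, and the third relation follows.

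Thus $h$ has a band within $o(\hbar)$ of $\omega$ and no other spectrum below $3\omega-o(\hbar)$. The projection $P$ onto this band satisfies $\|P-GG^*\|=o(1)$.

**Lemma 1.** *If $\operatorname{Re}z\le2\omega$ and $|z-\omega|\ge\omega/2$, then $r(z)=(h-z)^{-1}$ satisfies*

$$
r(z)_{nm}\lesssim(1+|z|)^{-1}e^{-\kappa|d(x_n)-d(x_m)|/\hbar}.
$$

*Proof.* We use Agmon's method. For small fixed $\eta>0$, define $\gamma_\eta\ge0$ by $2\cosh\gamma_\eta-2=(V-3\eta)_+$. Since $\gamma-\gamma_\eta\le\min(\sqrt V,3\eta/\sqrt V)$,

$$
\int_0^{2\pi}(\gamma-\gamma_\eta)=O(\eta|\ln\eta|).\tag{5}
$$

Let $h'$ be the chain with any bounded complex potential whose real part is at least $V(x_n)-\eta$. Let $\Phi(x)$ be bounded and real with $|\Phi'|\le\gamma_\eta$. For $\psi=e^{\Phi/\hbar}u$, estimating each bond gives

$$
\operatorname{Re}\langle\psi,e^{\Phi/\hbar}h'u\rangle\ge\sum_n\big[\min(V(x_n),3\eta)-\eta-O(\hbar)\big]|\psi(n)|^2 .
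$$

Hence, for small $\hbar$,

$$
\|e^{\Phi/\hbar}u\|\le\eta^{-1}\|e^{\Phi/\hbar}h'u\|+3\|1_{V\le3\eta}\,e^{\Phi/\hbar}u\|.\tag{6}
$$

Take $u=r(z)\delta_m$. Define a small $\delta>0$ by $V(\delta)=3\eta$, and let $N_j=\{|x-2\pi j|\le2\delta\}$. Choose $\Phi=\Phi_0+\Phi_1$, where

$$
\Phi_0(x)=\Big|\int_{x_m}^x\gamma_\eta\,1_{\mathbb R\setminus\cup N_j}\Big|,\qquad
\Phi_1(x)=\int_0^{\min(\operatorname{dist}(x,2\pi\mathbb Z),\,2\delta)}\gamma_\eta ,
$$

and truncate $\Phi_0$ at an arbitrarily large height. The function $\Phi_0$ is constant on each $N_j$. The function $\Phi_1$ vanishes where $V\le3\eta$ and equals its maximum $\phi>0$ at the ends of $N_j$.

Apply $\|r(z)\|\le C/\hbar$ to $(h-z)1_{N_j}u$, which consists of $1_{N_j}\delta_m$ and boundary terms. Summing the weighted squares over $j$ gives

$$
\|1_{V\le3\eta}\,e^{\Phi/\hbar}u\|\le C\hbar^{-1}\big(1+e^{-\phi/\hbar}\|e^{\Phi/\hbar}u\|\big).
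$$

With (6) this yields $\|e^{\Phi/\hbar}u\|\le C_\eta e^{\phi/\hbar}$. As $\eta\to0$, both $\phi$ and the loss per period of $\Phi_0$ relative to $d$ tend to zero. This proves the bound for bounded $z$. For large $|z|$ use the Neumann series, since $\|e^{\Phi/\hbar}he^{-\Phi/\hbar}\|\le C$. ∎

### B. Wannier functions

The columns $w_j$ of $PG(G^*PG)^{-1/2}$ form an orthonormal basis of the band. By translation and reflection symmetry,

$$
w_j(n)=\sqrt\hbar\,w(x_n-2\pi j)
$$

for a single real, even, continuous function $w$. The matrix $A_{jk}(s)=(w_j,hw_k)$ has period 1 in $s$. It is covariant, meaning that $A_{j+1,k+1}(s)=A_{jk}(s+L)$.

**Lemma 2.**

*(a) $w(x)\lesssim e^{-\kappa|d(x)|/\hbar}$ and $A_{jk}\lesssim e^{-\kappa S|j-k|/\hbar}$.*

*(b) The negative part of $w$ is $O^*(e^{-S/\hbar})$. On compact subsets of $(-2\pi,2\pi)$ we have $w\approx e^{-|d|/\hbar}$. On compact subsets of $(0,2\pi)$ we have $w(x+\hbar)/w(x)=e^{-\gamma(x)}+o(1)$.*

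*(c) $(2\pi\hbar)^{-1/2}\int w(x)e^{-ix\xi/\hbar}dx=\tilde w(\xi)$.*

*Proof.* (a) Contour integration gives $P$ the kernel bound of Lemma 1. Also $g\lesssim e^{-|d|/\hbar}$, because $\gamma(x)\le\sqrt b\,|x|$. Hence $G^*PG-1$ is $o(1)$ in the Schur norm with weight $e^{\kappa S|j-k|/\hbar}$. The binomial series for the inverse square root gives (a).

(b) Restrict $h$ to $|x_n|\le2\pi-\delta$, and let $\varphi>0$ be the normalized ground state, with energy $e_D$. By (4) this is the only eigenvalue below $2\omega$. By (a) the restriction of $w_0$ solves the eigenvalue equation at energy $A_{00}$ up to $O^*(e^{-d(2\pi-\delta)/\hbar})$. Since $(w_0,g_0)=1+o(1)$ fixes the sign,

$$
\|w_0-\varphi\|\lesssim e^{-d(2\pi-\delta)/\hbar}.
$$

As $\delta$ is arbitrary, this bounds the negative part of $w$, and it suffices to prove the other claims for $\varphi$.

The ratios $p_n=\varphi(n+1)/\varphi(n)$ obey $p_{n-1}=(2+V(x_n)-e_D-p_n)^{-1}$, with $p=0$ at the right end. For $\delta\le x_n\le2\pi-\delta$ these maps are uniform contractions of $[0,1]$. Their fixed points $e^{-\gamma(x_n)}+O(\hbar)$ vary slowly, so $p_n=e^{-\gamma(x_n)}+o(1)$ away from the right end.

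Some site with $|x_n|\le\delta$ has $\varphi(n)\ge c\sqrt\hbar$. By positivity, neighbouring values of $\varphi$ differ by a factor of at most $2+4b$. Thus $\varphi\ge e^{-C\delta/\hbar}$ on $|x_n|\le\delta$. Multiply the ratios and let $\delta\to0$.

(c) The direct integral of $h$ over $s\in[0,1)$ is $\mathfrak h=2-2\cos(-i\hbar\partial_x)+V(x)$ on $L^2(\mathbb R)$. Let $\mathcal P$ be its band projection, and let $\mathcal G:\ell^2(\mathbb Z^2)\to L^2(\mathbb R)$ have columns $e^{2\pi ikx/\hbar}g(x-2\pi j)$. Fourier series in $k$ decompose $\mathcal G$ into the matrices $G$, so

$$
w=\mathcal P\mathcal G(\mathcal G^*\mathcal P\mathcal G)^{-1/2}\delta_{00}.
$$

The Fourier transform takes $\mathfrak h$ to $b\tilde{\mathfrak h}$ and $g$ to $\tilde g$. It takes the other columns of $\mathcal G$ to those of $\tilde{\mathcal G}$, up to phases and a permutation. Hence it takes $w$ to $\tilde w$. ∎

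Poisson summation now gives

$$
\sum_nw_0(n)e^{-in\xi}=\sqrt{2\pi}\sum_k\tilde w(\xi+2\pi k)\,e^{-is(\xi+2\pi k)} .\tag{7}
$$

This continues $w_j$ and $A_{jk}$ analytically to $|\operatorname{Im}s|\le\kappa\tilde S/(2\pi\hbar)$. Since $|\tilde d(\xi)|\ge c\min(\xi^2,|\xi|)$, for small fixed $y$ we have

$$
\|w_j\|\lesssim e^{Cy^2/\hbar}\qquad(|\operatorname{Im}s|\le y/\hbar).\tag{8}
$$

### C. Site energy and hopping

Put $e(s)=A_{00}(s)$ and $t(s)=-A_{01}(s)$, with means $\bar e$ and $\bar t$. The function $e$ is even. Denote its Fourier coefficients by $e_k$, and set $v=-e_1$.

**Lemma 3.** *We have $e_k\lesssim e^{-\kappa|k|\tilde S/\hbar}$, $v\approx e^{-\tilde S/\hbar}$ and $\bar t\approx e^{-S/\hbar}$. On $|\operatorname{Im}s|\le1$, $t(s)=\bar t\,[1+O(e^{-c/\hbar})]$.*

*Proof.* By Lemma 2(c),

$$
e_k=\int w\,(\mathfrak hw)\,e^{2\pi ikx/\hbar}dx=b\int_0^1\tilde A_{0k}(s)\,ds .
$$

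This bounds $e_k$. It also reduces the claim on $v$ to the claim on $\bar t$ for the dual chain.

Sum $w_0\,hw_1-w_1\,hw_0$ over $n\le m$, and insert $hw_j=\sum_kA_{kj}w_k$. Use Lemma 2(a) and $A_{11}-A_{00}\lesssim e^{-\tilde S/\hbar}$. For real $x=x_m\in[\pi/2,3\pi/2]$ the result is

$$
t(s)=\hbar\big[w(x)w(2\pi-x-\hbar)-w(x+\hbar)w(2\pi-x)\big]+O(e^{-(S+c)/\hbar}).\tag{9}
$$

At $x=\pi+O(\hbar)$ the second product is $e^{-2\gamma(\pi)}+o(1)$ times the first. Lemma 2(b) therefore gives $t(s)\approx e^{-S/\hbar}$ for real $s$.

Next let $|\operatorname{Im}s|\le y/\hbar$, with $y$ small and fixed. The vector $(h-e(s))w_0$ has norm $O^*(e^{-S/\hbar})$ for real $s$, and at most $e^{C/\hbar}$ in a strip of width $c/\hbar$. By the three-lines theorem its norm is at most $e^{-S/2\hbar}$ when $y$ is small.

Moreover $\operatorname{Re}[V(x_n)-e(s)]\ge V(\operatorname{Re}x_n)-Cy^2$. Apply (6) with $\eta=Cy^2$ and $\Phi(x)=\int_0^{\operatorname{dist}(x,2\pi\mathbb Z)}\gamma_\eta$. By (5) and (8),

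$$
w(x)\lesssim e^{-(S/2-Cy^2|\ln y|)/\hbar}\qquad(\operatorname{Re}x=\pi+O(\hbar),\ |\operatorname{Im}x|\le y).
$$

The remainder in (9) is analytic in $x$ and bounded by $e^{C/\hbar}$ on a fixed rectangle around $[\pi/2,3\pi/2]$. By the two-constants theorem it is at most $e^{-S/\hbar}$ at the points just considered, if $y$ is small.

By periodicity, $t(s)\lesssim e^{-(S-Cy^2|\ln y|)/\hbar}$ on the whole strip $|\operatorname{Im}s|\le y/\hbar$. Its $k$th Fourier coefficient gains a further factor $e^{-2\pi|k|y/\hbar}$. Fixing $y$ with $Cy^2|\ln y|<\pi y$ completes the proof. ∎

## IV. Two Particle Pairing States

From now on $2\le\lambda<\lambda_*$. By (3), this means $\tilde S\le S$ and $2\tilde S>2S-B$.

### A. Modulation of the interaction energy

For a small fixed $\delta>0$ define

$$
\Omega(\xi)=\int_0^\xi\min\big(\tilde\gamma,\ \tilde\gamma(\pi)-\delta\big),\qquad S'=\Omega(2\pi),\qquad f(\xi)=\frac{S'\xi}{2\pi}-\Omega(\xi).
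$$

We take $\delta$ so small that $4\Omega(\pi/2)=R$ and

$$
2S-B<2S'<2\tilde S.\tag{10}
$$

The function $f$ is odd and $2\pi$-periodic. On $[0,\pi]$ it is concave and vanishes at both ends.

The first-order interaction energy in a well is $Uq(s)$, where $q(s)=\sum_nw_0(n)^4$. This function is even, and we denote its Fourier coefficients by $q_k$.

**Lemma 4.** *For small $\delta$,*

$$
\sum_{i=1}^4f(\xi_i)\le4f(\pi/2)=S'-R\qquad\text{whenever }\sum_{i=1}^4\xi_i\in2\pi\mathbb Z.\tag{11}
$$

*Moreover $c\hbar\le q_0\le1$ and $q_1\approx e^{-R/\hbar}$.*

*Proof.* The maximum of $f$ on $[0,\pi]$ is at the point $\xi_*$ where $\Omega'$ equals its mean $S'/2\pi$. Since $\Omega'$ is nondecreasing and concave on $[0,\pi]$, we have $\xi_*\le\pi/2$. With $\beta=b^{-1/2}\le1$,

$$
\tilde\gamma(\pi/3)\le\beta<\frac4\pi\operatorname{arsinh}\beta\le\frac{\tilde S}{2\pi},
$$

so $\xi_*\ge\pi/3$ for small $\delta$. Concavity on $[\xi_*,\pi]$ then gives $f(\pi/2)\ge\frac34\max f$.

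Reduce the $\xi_i$ to $(-\pi,\pi]$. If one is negative, its term is nonpositive and the sum in (11) is at most $3\max f$. Otherwise $\sum\xi_i$ is $0$, $2\pi$ or $4\pi$, and Jensen's inequality gives (11).

The bounds on $q_0$ hold because $w_0$ is normalized and concentrated on $O(1/\hbar)$ sites. By Lemma 2(c),

$$
q_1=\frac1{2\pi}(\tilde w*\tilde w*\tilde w*\tilde w)(2\pi).
$$

If $\sum\xi_i=2\pi$, then (11) gives $\sum|\tilde d(\xi_i)|\ge\sum\Omega(\xi_i)\ge R$. This proves the upper bound.

For the lower bound, the region $\xi_i=\pi/2+O(\hbar)$ contributes $\approx e^{-R/\hbar}$ by Lemma 2(b). All negative contributions together are $O^*(e^{-\tilde S/\hbar})$, which is negligible because $\tilde S>R$. ∎

The first Fourier coefficient of $2e(s)+Uq(s)$ is $-2v+Uq_1$. It vanishes at

$$
U_1=2v/q_1\approx e^{-B/\hbar}.
$$

Below we assume $U_1/2\le U\le2U_1$. Then $U$ is exponentially small, but exponentially larger than $v$ and $\bar t$.

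### B. Elimination of the higher bands

Terms of order $U^2$ can exceed $v$, so we must control their harmonics as well as their size. Let $|E-2\omega|\le\omega/4$, $Q=P\otimes P$ and $r_\perp=(1-Q)(H_0-E)^{-1}$. In the basis $w_j\otimes w_k$, the Schur complement of $H-E$ on the range of $Q$ is $K-E$, where

$$
K=A\otimes1+1\otimes A+Q\mathcal TQ,\qquad \mathcal T=UD\sum_{l\ge0}(-Ur_\perp D)^l .\tag{12}
$$

By the spectral theorem and residues,

$$
[(1-P)\otimes1](H_0-E)^{-1}=\frac1{2\pi}\int_{\mathbb R}r(2\omega+iy)\otimes r(E-2\omega-iy)\,dy .\tag{13}
$$

Since $1-Q=(1-P)\otimes1+P\otimes(1-P)$, the operator $r_\perp$ is built from resolvents covered by Lemma 1. It therefore has the same kernel decay in each particle coordinate. So does $\mathcal T/U$, because $U$ is exponentially small. Using also $\mathcal T=D\mathcal TD$, we get for real $s$

$$
\mathcal T_{jk,j'k'}\lesssim Ue^{-\kappa S(|j-j'|+|k-k'|)/\hbar},\qquad
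\mathcal T_{jk,jk}\lesssim Ue^{-2\kappa S|j-k|/\hbar},\qquad
\|\mathcal T-UD\|\lesssim U^2.\tag{14}
$$

**Lemma 5.** *Let $\zeta=e^{-(\tilde S-S')/\hbar}$. The matrix elements of $\mathcal T$ continue analytically to $|\operatorname{Im}s|\le\kappa S'/(2\pi\hbar)$. There they are $O^*(\zeta)$, and those of $\mathcal T-UD$ are $O^*(\zeta^2)$.*

*Proof.* Write $\operatorname{Im}s=\sigma S'/(2\pi\hbar)$ with $|\sigma|\le\kappa$. Let $M$ multiply $\hat u(\xi)=\sum_n u(n)e^{-in\xi}$ by $e^{-\sigma f(\xi)/\hbar}$. Since $f$ is odd, $M$ preserves the bilinear pairing. Also

$$
|e^{-is\xi}|\,e^{-\sigma f(\xi)/\hbar}=e^{\sigma\Omega(\xi)/\hbar}.
$$

As $0\le\Omega'\le\tilde\gamma$, Eq. (7) and Lemma 2(a) give $\|Mw_j\|\lesssim1$.

In Fourier variables, $r(z)$ acts by

$$
\hat u(\xi)\mapsto\sum_k\tilde r(\xi,\xi+k\hbar)\,e^{isk\hbar}\,\hat u(\xi+k\hbar),
$$

where $\tilde r$ is the kernel of $(b\tilde h-z)^{-1}$ on $\xi+\hbar\mathbb Z$. By Lemma 1 for the dual chain, this series is analytic in the strip and $\|Mr(z)M^{-1}\|\lesssim(1+|z|)^{-1}$. By (13), $r_\perp$ conjugated by $M\otimes M$ has norm $O^*(1)$.

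The operator $D$ averages over the lines $\xi_1+\xi_2=\text{const}$ modulo $2\pi$. It has a nonnegative kernel and norm one. By (11) and the oddness of $f$, conjugation by $M\otimes M$ multiplies this kernel by at most $e^{(S'-R)/\hbar}$. Since $U\approx e^{-(\tilde S-R)/\hbar}$, the conjugated $UD$ has norm $O^*(\zeta)$. The series (12) therefore converges with the stated bounds. ∎

The energy of a pair in one well is $\varepsilon(s;E,U)=2e(s)+\mathcal T_{00,00}$. It is even and 1-periodic in $s$, and real for real arguments. Lemmas 3 and 5 give, for its Fourier coefficients,

$$
\varepsilon_1=-2v+Uq_1+O^*(\zeta v),\qquad \varepsilon_k\lesssim e^{-\kappa|k|S'/\hbar}.\tag{15}
$$

Here we used $\zeta^2e^{-S'/\hbar}=\zeta e^{-\tilde S/\hbar}$.

### C. The equation for the pair

By (14) and Cauchy's estimate, $\varepsilon_0=2\bar e+Uq_0+O^*(U^2)$ and $\partial_E\varepsilon\lesssim U^2$ for $|E-2\omega|\le\omega/8$. So $E=\varepsilon_0(E,U)$ has a unique real solution $E_U$ in this range, continuous in $U$. Put

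$$
\Delta=E_U-2\bar e\approx U,\qquad J=2\bar t^{\,2}/\Delta\approx e^{-(2S-B)/\hbar}.
$$

By (15), $\varepsilon_1(E_U,U)$ is negative at $U_1/2$ and positive at $2U_1$, so it has a zero between them. We fix an open interval around this zero on which $|\varepsilon_1(E_U,U)|<e^{-2S'/\hbar}$. This is the interval of the Theorem. On it, (10) and (15) give

$$
\varepsilon(s;E_U,U)=E_U+O(Je^{-c/\hbar})\qquad(|\operatorname{Im}s|\le1).\tag{16}
$$

Consider covariant matrices, indexed by $\mathbb Z$ or $\mathbb Z^2$, that are analytic and 1-periodic on $|\operatorname{Im}s|\le1$. Give them the norm

$$
\|X\|_*=\sum_p10^{|p|}\sup_{a,s}|X_{a,a+p}(s)| ,
$$

where $|p|$ is the $\ell^1$ length. This norm is submultiplicative and dominates the operator norms on $\ell^2$ and $\ell^\infty$. Let $(\Lambda u)_j=u_{j+1}$, and let $\Pi$ project onto the span of the vectors $\Psi_j=w_j\otimes w_j$.

**Lemma 6.** *For $E=E_U+2J+Jz$ with $|z|\le3$, the Schur complement of $H-E$ on the range of $\Pi$ equals $JF(z)$, where*

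$$
F(z)=\Lambda+\Lambda^{-1}-z+Y(z),\qquad\|Y(z)\|_*\le e^{-c/\hbar}.\tag{17}
$$

*The matrix $Y$ is symmetric, analytic in $z$, and real for real $s$ and $z$.*

*Proof.* All the matrix elements involved are bounded by $e^{C/\hbar}$ in a strip of width $c/\hbar$. By the three-lines theorem, their bounds in Lemma 2(a) and (14) persist on $|\operatorname{Im}s|\le1$.

Split $K$ into blocks, with label 1 for $j=k$ and label 2 for $j\ne k$. Using Lemma 3, (14), (16) and $\partial_E\varepsilon\lesssim U^2$, we obtain in the norm $\|\cdot\|_*$

$$
\begin{aligned}
K_{11}&=E_U+O(Je^{-c/\hbar})+O^*(U^2J+U\bar t^{\,2}),\\
K_{21}&=K_{12}^T=-\bar t\,[N+O(e^{-c/\hbar})],\\
K_{22}&=2\bar e+O^*(v).
\end{aligned}\tag{18}
$$

Here $N$ maps the site $(j,j)$ to the sum of its four neighbours, so $N^TN=2(2+\Lambda+\Lambda^{-1})$.

The ratios $v/\Delta$, $J/\Delta$ and $U\bar t^{\,2}/J$ are exponentially small. Hence $(K_{22}-E)^{-1}=-\Delta^{-1}[1+O(e^{-c/\hbar})]$. Substitution into $K_{11}-E-K_{12}(K_{22}-E)^{-1}K_{21}$ gives (17). ∎

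We take $I=[E_U+J,E_U+3J]$, which corresponds to $z\in[-1,1]$. The spectrum of $H_0$ has one part within $O^*(v)$ of $2\bar e$, and the rest lies above $4\omega-o(\hbar)$. Thus $I$ lies in a gap.

### D. Extended solutions

**Lemma 7.** *There is a set $Z\subset[-1,1]$ of measure at least $c$ such that, for $z\in Z$ and every real $s$, the equation $F(z)u=0$ has a solution with $|u_0|\ge\frac12$ and $\sup_j|u_j|\le C$.*

*Proof.* We first remove the long-range hopping. Let $[\,\cdot\,]_+$ retain the entries $(j,j+p)$ with $p\ge2$. For strictly upper triangular $X$, the symmetric matrix $(1+X)^TF(1+X)$ is tridiagonal exactly when

$$
X=-\Lambda^{-1}\big[(\Lambda^{-1}-z)X+X^T(\Lambda+\Lambda^{-1}-z)X+(1+X)^TY(1+X)\big]_+ .
$$

On the range of $[\,\cdot\,]_+$, multiplication by $\Lambda^{-1}$ divides the norm by 10. For $|z|\le1$ the first term on the right therefore has norm at most $0.11\|X\|_*$. The map is a contraction on the ball $\|X\|_*\le e^{-c/\hbar}$, and its fixed point is real for real $s,z$ and Lipschitz in $z$.

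We obtain a Jacobi matrix with off-diagonal entries $a(s+jL)$ and diagonal entries $a_0(s+jL)$, where $a-1$ and $a_0+z$ are $O(e^{-c/\hbar})$ on the strip. Its transfer matrices

$$
\frac1{a(s)}\begin{pmatrix}-a_0(s)&-1\\a(s)^2&0\end{pmatrix}
$$

form an analytic $SL(2,\mathbb R)$ cocycle over the irrational rotation $s\mapsto s+L$. After a uniformly bounded constant conjugation, this cocycle is within $O(e^{-c/\hbar})$ of the rotation by $\arccos(z/2)$. Its rotation number $\rho(z)$ is continuous, so it takes every value in $[0.2,0.3]$ as $z$ runs over $[-1,1]$.

We use the following case of Theorem 1.3 of Ref. [11]. Let $m_i$ be the continued-fraction denominators of the frequency. For each $\epsilon>0$ there is $\epsilon'>0$, *independent of the irrational frequency*, with this property. If an analytic $SL(2,\mathbb R)$ cocycle is $\epsilon'$-close to a constant rotation on $|\operatorname{Im}s|<1$, and

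$$
\operatorname{dist}(2m_i\rho,\mathbb Z)>\epsilon\max(m_{i+1}^{-1/4},m_i^{-1})\quad\text{for all }i,\tag{19}
$$

then it is conjugate to a cocycle of rotations by an analytic matrix function within $\epsilon$ of the identity.

The $m_i$ grow at least as fast as the Fibonacci numbers. We can therefore fix $\epsilon$, independently of $L$, so that (19) excludes a set of $\rho$ of measure less than $0.05$. Let $Z$ be the set of $z\in[-1,1]$ for which (19) holds. For small $\hbar$ and $z\in Z$, all products of transfer matrices are bounded by $C$.

As in Ref. [11], applying the conjugation at $z\in Z$ to the cocycle at $z'$ gives $|\rho(z')-\rho(z)|\le C|z'-z|$. Since $\rho(Z)$ has measure at least $0.05$, we get $|Z|\ge c$.

Finally, let $y$ solve the Jacobi equation with $y_0=1$ and $y_{-1}=0$, and put $u=(1+X)y$. ∎

We now prove (i), by an argument of the type used by Kiselev and Last [13]. Let $z\in Z$, $0<\eta<1$ and $u^\eta_j=e^{-\eta|j|}u_j$. From (17) and $F(z)u=0$,

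$$
\|F(z+i\eta)u^\eta\|\le C\sqrt\eta .
$$

The matrix $\Gamma=F(z+i\eta)^{-1}$ is the compression of $[(H-E)/J-i\eta]^{-1}$ to the range of $\Pi$. Hence $\operatorname{Im}\Gamma_{00}\ge\eta\|\Gamma\delta_0\|^2$, and

$$
\tfrac12\le|u_0|=\big|(\Gamma\delta_0,F(z+i\eta)u^\eta)\big|\le C\,(\operatorname{Im}\Gamma_{00})^{1/2}.
$$

Let $\eta\to0$. In the variable $z$, the spectral measure of $\Psi_0$ has absolutely continuous density at least $c$ almost everywhere on $Z$. Therefore

$$
\|P_{\rm ac}(H)\,1_I(H)\Psi_0\|\ge c .\tag{20}
$$

Since $\Psi_0$ is symmetric, this proves (i).

## V. Two Particle Dynamics

We first show that the electrons stay together. Let $E_c$ be the midpoint of $I$. Put $p(E)=C_0-(E-E_c)^2$, with $C_0$ so large that $p>0$ on $I$ and on the spectrum of $H_0$. Because $I$ lies in a gap, $\|p(H_0)\|<\min_Ip$.

If $\psi$ is supported in $|n_1-n_2|\ge2k$, then $p(H)^k\psi=p(H_0)^k\psi$. Consequently

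$$
\|1_I(H)\psi\|\le\big(\|p(H_0)\|/\min_Ip\big)^k\|\psi\| .
$$

Taking adjoints proves (ii).

Next we show that the initial state $\psi=\delta_{(n,n)}$ of (iii) has an absolutely continuous component in $I$. Replacing $s$ by $s+jL$, we may assume $|x_n|\le\hbar$.

A unit vector $\chi$ in the range of $1_I(H)$ satisfies $\|(H-E_c)\chi\|\le J$. Projecting with $1-Q$ gives $\|(1-Q)\chi\|\lesssim U$. The last two estimates in (18) also hold with $\mathcal T$ replaced by $UD$, so projecting with $Q-\Pi$ gives

$$
\Delta\,\|(Q-\Pi)\chi\|\lesssim J+\bar t+U^2 .
$$

Thus $\|(1-\Pi)1_I(H)\|$ is exponentially small in $1/\hbar$.

By Lemma 2, $\Pi\psi$ equals $w_0(n)^2\Psi_0$ up to an exponentially small error, and $w_0(n)\approx1$. With (20) this gives $P_{\rm ac}(H)1_I(H)\psi\ne0$ for small $\hbar$.

The last step is the Guarneri–Combes–Last argument [14], with $\hbar$ now fixed. Choose a Borel set $\mathcal K\subset I$ such that $\psi_1=1_{\mathcal K}(H)\psi$ is nonzero and has a bounded spectral density. By Plancherel's theorem, for each $m\in\mathbb Z^2$,

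$$
\int_{\mathbb R}|\langle\delta_m,e^{-iH\tau}\psi_1\rangle|^2d\tau\le C\|1_I(H)\delta_m\|^2 .
$$

Sum over a square of side $\ell\ge1$ centred at $(n,n)$. By (ii) the right-hand sides sum to at most $C\ell$, although the square contains about $\ell^2$ sites. The probability of finding $e^{-iH\tau}\psi$ in the square, averaged over $0\le\tau\le T$, is therefore at most

$$
\big(\sqrt{C\ell/T}+\|\psi-\psi_1\|\big)^2 .
$$

Since $\|\psi-\psi_1\|<1$, this is bounded away from one when $\ell=cT$ with $c$ small. A fixed fraction of the averaged probability lies at distance at least $cT/2$, which proves (iii) and completes the proof of the Theorem. ∎

## VI. Discussion – Conclusions

Extended pairing states were found numerically in Ref. [4] only in the metal. We have shown that they also exist at the critical point and in the insulator, on the infinite chain and for every phase. For Diophantine $\alpha<\alpha_0$, almost every $\theta$ and $2<\lambda<\lambda_*$, the mean square displacement is bounded at $U=0$ [2]. At the values of $U$ constructed here, its time average grows as $T^2$.

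The threshold $\lambda_*$ comes from comparing two scales. Once the first harmonic has cancelled, the modulation left is at most of exponential order $v^2$, while the pair hops with amplitude $2\bar t^{\,2}/\Delta$. The hopping exceeds this bound exponentially when $B(\lambda)>4\pi\ln(\lambda/2)$.

The operator $H(\theta,U)$ is unitarily equivalent to $-H(\theta+\frac12,-U)$. The same conclusions therefore hold for attractive interaction, with the electrons released at a maximum of the potential.

The Theorem covers the frequencies $\alpha=1/[N+(\sqrt5-1)/2]$ for all large integers $N$. It does not cover the golden mean itself, and we have not computed $\alpha_0$. Our values of $U$ are exponentially small, so the result does not decide the nature of the states seen at strong interaction in Refs. [6–8]. We also do not claim that the spectrum in $I$ is purely absolutely continuous, or that delocalization is impossible above $\lambda_*$.
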